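\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\fin{\mathrm{fin}}
\def\Gain{\mathrm{Gain}}
\def\Loss{\mathrm{Loss}}
\def\Acc{\mathrm{Acc}}
\def\pr{\mathrm{pr}}

\title{Individual hypergraphs with prescribed Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbidding finitely many graphs always gives the same Tur\'an density as forbidding a suitable single graph. Baber and Talbot, who found finite families of 3-graphs with irrational Tur\'an densities, asked whether this remains true for $r$-graphs.

We show that it is true up to a constant factor in the uniformity. There is an absolute constant $C$ such that the Tur\'an density of any finite family of $r$-graphs is exactly the Tur\'an density of a single $s$-graph, for every $s\geq Cr$. The number and the size of the forbidden $r$-graphs play no part in this bound. We also show that, for each $s\geq 2C$, every algebraic number in $[e^{-s/C},1)$ is the Tur\'an density of a single $s$-graph, as is every polynomial time computable number in this interval. This range is best possible apart from the value of $C$.
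\end{abstract}

\section{Introduction}
An \emph{$r$-graph} $H$ consists of a set $V(H)$ of vertices and a collection of $r$-subsets of $V(H)$, its \emph{edges}. For a family $\F$ of $r$-graphs let $\mathrm{ex}(n,\F)$ be the largest number of edges in an $r$-graph of order $n$ containing no member of $\F$. The \emph{Tur\'an density} of $\F$ is
\[
\pi(\F)=\lim_{n\to\infty}\frac{\mathrm{ex}(n,\F)}{\binom nr}.
\]
Our families are non-empty and their members have at least one edge, so $\pi(\F)<1$. We write $\Pi_1^{(r)}$ and $\Pi_\fin^{(r)}$ for the sets of Tur\'an densities of single $r$-graphs and of finite families of $r$-graphs. By a theorem of Erd\H os \cite{E}, their non-zero members are at least $r!/r^r>e^{-r}$.

Our starting point is the following result, which disproved the conjecture of Chung and Graham that finite families have rational densities. (Pikhurko \cite{P} gave an independent disproof.)
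\begin{theorem}[Baber and Talbot \cite{BT}]\label{bt:thm}
The set $\Pi_\fin^{(3)}$ contains
\[
\frac{189+15\sqrt5}{961},\quad\frac6{25},\quad\frac8{27},\quad\frac13,\quad\frac7{18},\quad\frac{32}{81}\quad\textrm{and}\quad\frac{13\sqrt{13}-35}{27}.
\]
\end{theorem}
Baber and Talbot also determined the densities of several individual 3-graphs. Their closing problems include the first of the following questions and a special case of the second.
\begin{question}\label{qu:1} Is $\Pi_1^{(r)}=\Pi_\fin^{(r)}$? \end{question}
\begin{question}\label{qu:2} Which numbers belong to $\Pi_1^{(r)}$? \end{question}

There has been much progress on Question \ref{qu:2}. Yan and Peng \cite{YP} found a single 3-graph with irrational density, and Ai, Ding, Liu and Yang \cite{ADLY} obtained arbitrarily large algebraic degrees. Chen and Liu (see \cite{XY}) showed that $\Pi_1^{(r)}$ is dense in $[r!/r^r,1]$ for large $r$. One can even choose the field generated by the density.
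\begin{theorem}[Xiao and Yang \cite{XY}]
For every $r\geq3$ and every number field contained in $\mathbb R$, there are members of $\Pi_1^{(r)}$ arbitrarily close to $1$ that generate this field.
\end{theorem}
Finite families can be more complicated still. Li, Liu and Liu (see \cite{LL}) found transcendental members of $\Pi_\fin^{(r)}$ and showed that exact comparison of densities is undecidable. Li and Liu \cite{LL} extended the undecidability to single 3-graphs. Both \cite{LL} and \cite{XY} pass from finite families to single hypergraphs, the former for specially designed families and the latter by an operation that moves the density towards 1.

Our main result applies to all finite families and leaves the density unchanged. From now on $C$ denotes a sufficiently large absolute constant.
\begin{theorem}\label{main:thm}
If $r\geq2$ and $s\geq Cr$ then $\Pi_\fin^{(r)}\subseteq\Pi_1^{(s)}$.
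\end{theorem}
Thus single hypergraphs of one fixed uniformity realise the densities of all finite families of 3-graphs, including those in Theorem \ref{bt:thm}. We do not settle Question \ref{qu:1} itself, which is the case $s=r$.

A real number is \emph{polynomial time computable} if it can be approximated to within $2^{-n}$ in time polynomial in $n$. Examples are $1/e$, $\log 2$ and all real algebraic numbers.
\begin{theorem}\label{alg:thm}
If $s\geq 2C$ then every polynomial time computable number in $[e^{-s/C},1)$ belongs to $\Pi_1^{(s)}$.
\end{theorem}
Recall that $\Pi_1^{(s)}$ does not meet $(0,e^{-s}]$. Both results follow from the next one.
\begin{theorem}\label{gen:thm}
Let $\F$ be a finite family of $r$-graphs, $s\geq Cr$ and $e^{-s/C}\leq\alpha<1$. If $\alpha-\pi(\F)$ is polynomial time computable then $\alpha\in\Pi_1^{(s)}$.
\end{theorem}
For Theorem \ref{main:thm} take $\alpha=\pi(\F)$, or use a single edge if $\pi(\F)=0$. For Theorem \ref{alg:thm} take $\F=\{K_3\}$.

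We need some standard notions. A \emph{weighting} $\mu$ of a set is a finitely supported probability distribution on it, and \emph{samples} are always independent. For an $s$-graph $H$ let $\lambda(H,\mu)$ be the probability that $s$ samples from $\mu$ form an edge. The \emph{Lagrangian} of $H$ is $\lambda(H)=\sup_\mu\lambda(H,\mu)$. We write $F\to H$ if there is a \emph{homomorphism} from $F$ to $H$, that is a map sending each edge onto an edge. Call $H$ \emph{$\F$-hom-free} if no $F\in\F$ satisfies $F\to H$. Since blow-ups do not affect Tur\'an densities \cite{BS}, we have (see \cite[Section 2]{LL})
\begin{equation}\label{hom:eq}
\pi(\F)=\sup\{\lambda(H):H\textrm{ is finite and $\F$-hom-free}\}.
\end{equation}
Moreover for each $v$ there is an $\F$-hom-free $r$-graph of order $v$ with at least $(\pi(\F)-r^2/v)v^r$ ordered edges. Indeed, sampling $v$ vertices from an almost optimal weighted example in (\ref{hom:eq}) gives this many on average.

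The \emph{product} of $s$-graphs $H_1,\ldots,H_m$ has vertex set $\prod V(H_i)$, an $s$-set being an edge if all its projections are edges. Our forbidden hypergraph is such a product, as in \cite{LL} and \cite{XY}. We analyse it with the following result.
\begin{theorem}[Greenwell and Lov\'asz \cite{GL}]\label{gl:thm}
If $N\geq3$ then every proper $N$-colouring of a product of copies of the complete graph $K_N$ has the form $x\mapsto\sigma(x_j)$, for some coordinate $j$ and bijection $\sigma$.
\end{theorem}

In Section \ref{struct:sec} we state a result about labelled structures, whose proof is left to the final section. In Sections \ref{constr:sec} and \ref{single:sec} we deduce Theorem \ref{gen:thm} from it. Recording a computation in the links of a few distinguished vertices is an idea used in \cite{LL}. Routing networks and polynomial encodings, which appear in the final section, are borrowed from the theory of probabilistically checkable proofs (see for example \cite{BFLS}).

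\section{Labelled structures}\label{struct:sec}
Fix an integer $k\geq3$, a finite set $\A$ and a function $\omega:\A\to\mathbb Q\cap[1/4,3/4]$. A \emph{structure} is a set of vertices in which some pairs carry labels from $\A$ and some $k$-sets carry labels from $\{0,1\}$. It is \emph{simple} if no set has two labels, and \emph{complete} if in addition every pair has a label. A homomorphism of structures sends each set with a given label onto a set with that label.

For a weighting of a simple structure, let $\nu_2$ be the expected value of $\omega$ on the label of two samples, counted as zero if they do not form a labelled pair. Let $\nu_k$ be the probability that $k$ samples form a labelled $k$-set.

A structure is \emph{thin} if it can be coloured with $k+2$ colours so that no labelled set contains two vertices of the same colour. We say that $X$ is \emph{$t$-close} to $M$ if $T\to X$ implies $T\to M$ for every thin structure $T$ with at most $t$ vertices. If $M$ is simple and $t\geq k$ then this forces $X$ to be simple.

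A function $\psi$ is polynomial time computable if, for rational $x$, we can approximate $\psi(x)$ to within $2^{-n}$ in time polynomial in $n$ and the length of $x$.

\begin{theorem}\label{struct:thm}
There are $\A$, $\omega$ and constants $1/2<\beta_0<\beta_1<1$ with the following property. Let $\F$ be a finite family of $r$-graphs, $k=402r+2$, $\beta\in[\beta_0,\beta_1]$ and $\epsilon,\eta>0$. Let $\psi:[0,1]\to\mathbb R$ be polynomial time computable, with $\psi(\beta)=\pi(\F)$ and $\psi(x')-\psi(x)\geq\eta(x'-x)$ whenever $x'\geq x$. Then there are a countable complete structure $M$ and an integer $t\geq k$ such that
\begin{itemize}
\item[(i)] $M$ has a sequence of weightings with $\nu_2\to\beta$ and $\nu_k\to1$;
\item[(ii)] every weighting of a finite structure that is $t$-close to $M$ satisfies \[\nu_2\leq\beta+\epsilon(1-\nu_k).\]
\end{itemize}
\end{theorem}
Note that the labels do not depend on $\F$ and the number of colours in a thin structure depends only on $r$. This is what will keep $s$ independent of $\F$.

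\section{The construction}\label{constr:sec}
In this section and the next we fix $\F,r,s,\alpha$ as in Theorem \ref{gen:thm} and set $k=402r+2\leq s/2$. Implied constants in these two sections are absolute.

\subsection{Parameters}
For a weighting $x$ of $[N]=\{1,\ldots,N\}$ let $\kappa(x)=s!e_s(x)$ be the probability that $s$ samples are distinct, where $e_s$ is the elementary symmetric polynomial. Averaging any set of coordinates does not decrease $\kappa$, so its maximum is $\kappa_N=\prod_{i<s}(1-i/N)$. Define $N_0$ by $\kappa_{N_0}\leq\alpha<\kappa_{N_0+1}$, let $z_0=\lfloor s/10^4\rfloor$ and set
\[
(N,z)=\begin{cases}(N_0,10z_0)&\textrm{if }\alpha<\kappa_{N_0}+(s/N_0)^{20z_0},\\ (N_0+1,300z_0)&\textrm{otherwise,}\end{cases}
\]
\[
\Lambda=N/s,\qquad g=\Lambda^{-z/10},\qquad\tau=\Lambda^{-z/3}.
\]
Since $e^{-s/C}<\kappa_{N_0+1}\leq\exp(-\binom s2/(N_0+1))$ we have $\Lambda\geq C/3$. Also $s/2000\leq z\leq3s/100$. Hence any factor of the form $e^{O(s)}\Lambda^{O(1)}$ is at most $\Lambda^{z/100}$, a fact we use repeatedly.

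We have $\kappa_{N-1}\geq e^{-s^2/N}\geq e^{-s}$ and
\begin{equation}\label{ratio:eq}
1+N^{-2}\leq\frac{\kappa_N}{\kappa_{N-1}}=\prod_{i<s}\Big(1+\frac{i}{N(N-1-i)}\Big)\leq1+\Lambda^{-2}.
\end{equation}
So in both cases of the definition
\begin{equation}\label{alpha:eq}
\kappa_{N-1}+2g\leq\min\{\alpha,\kappa_N\}\qquad\textrm{and}\qquad\alpha<\kappa_N+\Lambda^{-2z}.
\end{equation}
Call a weighting $x$ of $[N]$ \emph{balanced} if $\kappa(x)\geq\kappa_{N-1}+g$. The uniform weighting is balanced.

\begin{lemma}\label{bal:lem}
If $x$ is balanced then $g/s\leq x_i\leq5/N$ for all $i$, and fewer than $100$ coordinates are less than $1/(4N)$.
\end{lemma}
\begin{proof}
The lower bound follows from $\kappa(x)\leq\kappa_{N-1}+sx_i$. Let $x'$ be $x$ with coordinates $i,j$ removed. Averaging $x_i$ and $x_j$ adds $s!e_{s-2}(x')(x_i-x_j)^2/4$ to $\kappa$. Now
\[
e_s(x)=e_s(x')+(x_i+x_j)e_{s-1}(x')+x_ix_je_{s-2}(x')
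\]
and $e_m(x')\leq e_{m-1}(x')/m$. So the averaging multiplies $\kappa$ by at least
\begin{equation}\label{avg:eq}
1+\frac{(x_i-x_j)^2}{4\big(\frac1{s-1}+x_i\big)\big(\frac1{s-1}+x_j\big)}.
\end{equation}
If $x_i>5/N$, choose $x_j\leq1/N$. Then (\ref{avg:eq}) exceeds $1+\Lambda^{-2}$, contradicting (\ref{ratio:eq}). This proves the upper bound, which implies that at least $N/10$ coordinates are at least $1/(2N)$. Averaging one of these with a coordinate below $1/(4N)$ gains a factor of at least $1+\Lambda^{-2}/80$. By (\ref{ratio:eq}) this cannot be done for 100 disjoint pairs.
\end{proof}

\subsection{Ordinary and special edges}
Take $\A$ and $\omega$ from Theorem \ref{struct:thm} and let $D$ be a common denominator of the values of $\omega$. Partition $[N-1]$ into sets $Y,Z,S$, where $|Z|=z$ and $|Y|=2D|\A|+4$. Decompose the complete graph on $Y$ into perfect matchings. To each label $a$ assign a union $Q_a$ of these matchings, using $D\omega(a)$ matchings if $a\in\A$ and one if $a\in\{0,1\}$, so that the graphs $Q_a$ are edge-disjoint. Let $\E$ be an $s$-graph on $[N]$, to be chosen shortly, that contains all $s$-sets meeting $Y$.

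Suppose that the vertices of an $s$-set have colours from $[N]$. The set is \emph{ordinary} if its colours form an edge of $\E$. It is \emph{special with label $a$} if it consists of
\begin{itemize}
\item a \emph{core} of vertices of colour $N$, of size $2$ if $a\in\A$ and $k$ if $a\in\{0,1\}$;
\item two vertices whose colours form an edge of $Q_a$;
\item one vertex of each colour in $Z$;
\item further vertices with distinct colours from $S$.
\end{itemize}
Note that the colours of a special set determine its label.

Consider a weighting of a coloured vertex set in which colour $i$ has total weight $x_i$, and suppose that colour class $N$ carries a simple structure. Let $a$ be a label of $j$-sets, and let $p_a$ be the probability that $j$ samples from class $N$ form a set with this label. The probability that $s$ samples form a special set with label $a$, whose core also has label $a$, is
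\begin{equation}\label{special:eq}
p_aA_j(x)\sum_{ii'\in Q_a}x_ix_{i'},\quad\textrm{where}\quad A_j(x)=\frac{s!}{j!}\,x_N^j\,e_{s-j-z-2}(x|_S)\prod_{i\in Z}x_i.
\end{equation}
If $x$ has the constant value $\bar x$ on $Y$ then the sum of (\ref{special:eq}) over all labels is $\nu_2W_2(x)+\nu_kW_k(x)$, where
\[
W_2(x)=\tfrac12D|Y|\bar x^2A_2(x),\qquad W_k(x)=\tfrac12|Y|\bar x^2A_k(x).
\]
Let $\mathcal B$ be the compact set of balanced weightings that are constant on $Y$, and define
\[
\Phi(\beta)=\max_{x\in\mathcal B}\big(\lambda(\E,x)+\beta W_2(x)+W_k(x)\big).
\]

\begin{lemma}\label{tune:lem}
We can choose $\E$ and $\beta\in[\beta_0,\beta_1]$ so that $\Phi(\beta)=\alpha$.
\end{lemma}
\begin{proof}
For balanced $x$, Lemma \ref{bal:lem} gives
\begin{equation}\label{A:eq}
0<A_j(x)\leq s^2(5/\Lambda)^z\leq\Lambda^{-z/2}\qquad(j=2,k).
\end{equation}
Let $\ell=s-z-4$. Any $2s$ colours have total weight at most $1/2$, so drawing samples one at a time shows that $\ell!e_\ell(x|_S)\geq2^{-s}$. Using Lemma \ref{bal:lem} for the other factors we obtain
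\begin{equation}\label{W:eq}
W_2(x)\geq e^{-O(s)}g^{104}\Lambda^{-z}\geq\Lambda^{-12z}\qquad(x\in\mathcal B).
\end{equation}
For the uniform weighting we similarly have $W_2\geq e^{-O(s)}\Lambda^{-z-4}\geq2\Lambda^{-2z}$. So if $\E$ is complete then $\Phi(\beta_1)>\alpha$, by (\ref{alpha:eq}). If instead $\E$ consists only of the sets meeting $Y$ then
\[
\Phi(\beta_1)\leq\frac{5|Y|}{\Lambda}\cdot\frac{\kappa_N}{1-1/\Lambda}+O(\Lambda^{-z/2})<\alpha.
\]
Pass from the first choice to the second by deleting edges one at a time. Each step changes $\Phi$ by at most $s!(5/N)^s\leq\Lambda^{-s/2}$, so at some stage $\alpha<\Phi(\beta_1)\leq\alpha+\Lambda^{-s/2}$. As $12z\leq0.36s$, it follows from (\ref{W:eq}) that $\Phi(\beta_0)\leq\Phi(\beta_1)-(\beta_1-\beta_0)\Lambda^{-12z}<\alpha$. Since $\Phi$ is continuous the result follows.
\end{proof}

Fix this $\E$ and $\beta$. The relation $\Phi(x)\geq y$ is defined by a first order formula over the reals with rational coefficients. By Tarski's quantifier elimination it is a fixed Boolean combination of polynomial inequalities with integer coefficients, so bisection computes $\Phi$ in polynomial time. We may therefore apply Theorem \ref{struct:thm} with
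\[
\psi=\Phi-(\alpha-\pi(\F)),\qquad\eta=\Lambda^{-12z},\qquad\epsilon=\min_{x\in\mathcal B}W_k(x)/W_2(x)>0
\]
to obtain $M$ and $t$.

Our construction is the $s$-graph $\widehat M$ on $[N-1]\cup V(M)$ defined as follows. Each $i\in[N-1]$ has colour $i$ and the vertices of $M$ have colour $N$. The edges are the ordinary sets, together with those special sets whose core has the same label in $M$. By Theorem \ref{struct:thm} (i),
\begin{equation}\label{lower:eq}
\lambda(\widehat M)\geq\Phi(\beta)=\alpha.
\end{equation}

\section{A single forbidden hypergraph}\label{single:sec}
Call a finite $s$-graph $H$ \emph{critical} if $\lambda(H)>\alpha$ and deleting any vertex lowers its Lagrangian. Every finite $s$-graph with Lagrangian greater than $\alpha$ contains a critical one.

Let $\mu$ be an optimal weighting of a critical $H$, so all weights are positive. Every pair of vertices lies in an edge, since otherwise we could move all the weight of one to the other without loss. Let $d(u,v)$ be the probability that $u,v$ and $s-2$ samples form an edge, so that $d(v,v)=0$. At $\mu$ all first partial derivatives of $\lambda(H,\cdot)$ equal $s\lambda(H)$. The edges through $v$ therefore have probability $s\mu(v)\lambda(H)$, and so $\mu(v)\leq1/s$. The Hessian $s(s-1)d$ is negative semidefinite on vectors with sum zero. Applying this to $1_u+1_{u'}-2\cdot1_v$ gives
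\begin{equation}\label{tri:eq}
d(u,u')\leq2d(u,v)+2d(u',v).
\end{equation}
A pair of distinct vertices is \emph{firm} if the edges containing it have fewer than $z$ other vertices in common.

\begin{lemma}\label{firm:lem}
Let $H$ be critical. Then $s^z\prod_{v\in Z'}\mu(v)\leq\tau$ for every $z$-set $Z'\subseteq V(H)$. Moreover there are an $N$-set $U\subseteq V(H)$ and a map $c:V(H)\to U$, fixing $U$ pointwise, such that $uv$ is firm whenever $v\in V(H)$ and $u\in U\setminus\{c(v)\}$.
\end{lemma}
\begin{proof}
Let $n_v$ be the number of times $v$ occurs among $s$ samples. Mallows \cite{Ma} showed that multinomial counts satisfy $\Pr[\textrm{all }n_v\leq1]\leq\prod_v\Pr[n_v\leq1]$. Since $\mu(v)\leq1/s$ we have $\Pr[n_v=2]\geq s^2\mu(v)^2/6$. Hence
\[
e^{-s^2/N}\leq\lambda(H)\leq\exp\Big(-\frac{s^2}6\sum_v\mu(v)^2\Big),
\]
and so $\sum\mu(v)^2\leq6/N$. The AM--GM inequality now gives
\[
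s^z\prod_{v\in Z'}\mu(v)\leq\Big(\frac{6s}{z\Lambda}\Big)^{z/2}\leq\tau.
\]
In particular every pair with $d(u,v)>\tau$ is firm.

Take a maximal set of vertices in which all pairs have $d>4\tau$. If it has at most $N-1$ members then, by (\ref{tri:eq}), $V(H)$ splits into at most $N-1$ parts inside which $d\leq16\tau$. This gives $\lambda(H)\leq\kappa_{N-1}+8s^2\tau<\alpha$, a contradiction. So it contains an $N$-set $U$. By (\ref{tri:eq}), for each $v$ there is at most one $u\in U$ with $d(u,v)\leq\tau$. Let $c(v)$ be this vertex, or any vertex of $U$ if there is none.
\end{proof}

\begin{lemma}\label{upper:lem}
Suppose that a critical $H$ is coloured so that each edge is ordinary or special. Form a structure $X$ on colour class $N$ by giving the core of each special edge the label of that edge. Then $X$ is not $t$-close to $M$.
\end{lemma}
\begin{proof}
Suppose that it is, and let $x_i$ be the weight of colour $i$ under $\mu$. As every pair lies in an edge, each colour other than $N$ is used at most once. By Lemma \ref{firm:lem} the special edges have total probability at most $\tau$. Thus $\kappa(x)>\alpha-\tau$ and $x$ is balanced.

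Now $\lambda(H)$ is at most $\lambda(\E,x)$ plus the sum of the terms (\ref{special:eq}). We claim that this bound does not decrease when we average $x$ over $Y$. Let $\delta$ be the difference between the largest and smallest weights in $Y$. Since $\E$ contains all sets meeting $Y$, the term $\lambda(\E,x)$ grows by the same amount as $\kappa(x)$. Averaging the two extreme weights first, we see from (\ref{avg:eq}) that this is at least $e^{-s}\delta^2$. Each $Q_a$ is regular, so $\sum_{ii'\in Q_a}x_ix_{i'}$ changes by $O(\delta^2)$. By (\ref{A:eq}) the terms (\ref{special:eq}) lose only $O(\Lambda^{-z/2}\delta^2)$, proving the claim.

The averaged weighting $x'$ lies in $\mathcal B$. By Theorem \ref{struct:thm} (ii) and the choice of $\epsilon$,
\begin{align*}
\lambda(H)&\leq\lambda(\E,x')+\nu_2W_2(x')+\nu_kW_k(x')\\
&\leq\lambda(\E,x')+\beta W_2(x')+W_k(x')\leq\alpha,
\end{align*}
a contradiction.
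\end{proof}

\begin{proof}[Proof of Theorem \ref{gen:thm}]
Let $H$ be critical, with $U$ and $c$ as in Lemma \ref{firm:lem}. For each bijection $\sigma:U\to[N]$ we choose a \emph{witness} against the colouring $\sigma\circ c$. If possible, this is an edge that is neither ordinary nor special. Otherwise Lemma \ref{upper:lem} gives a thin structure $T$ with at most $t$ vertices and a homomorphism $\phi:T\to X$ such that $T\not\to M$. The witness then consists of the image of $\phi$ and, for each label on a set in $T$, a special edge supplying that label to the image of the set.

Let $V$ consist of $U$, one edge of $H$ and the vertices of all $N!$ witnesses. Build a subgraph $H'$ of $H$ in three steps. Start with $H[V]$. Then for each firm pair in $V$ add at most $s$ \emph{chosen} edges through it with fewer than $z$ other common vertices. Finally add one edge through each pair of the vertices used so far.

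The order of $H'$ is bounded independently of $H$. Let $H_1,\ldots,H_m$ represent the isomorphism classes that arise, each with its data $V_i,U_i,c_i$ and witnesses, and set
\[
F^*=H_1\times\cdots\times H_m.
\]
Then $F^*\to H$ for every critical $H$, so $\pi(F^*)\leq\alpha$ by (\ref{hom:eq}). In view of (\ref{lower:eq}) it remains to show that there is no homomorphism $f:F^*\to\widehat M$. Suppose that there is one, and give each vertex of $F^*$ the colour of its image.

We first claim that $x,x'\in\prod V_i$ have different colours if every pair $x_ix_i'$ is firm. They lie in a common edge, so the only alternative is that both have colour $N$. In that case the image of every edge through $x,x'$ contains $Z$. In each factor order one of the chosen edges through $x_ix'_i$, starting with $x_i,x_i'$ and then the other vertices common to all these chosen edges. This defines an ordered edge $e$ of $F^*$. Let $y$ be a vertex of $e$ beyond position $z+1$. In each factor some chosen edge through $x_ix_i'$ misses $y_i$, and these edges define an edge $e'$ of $F^*$ through $x,x'$. By the third step above, $y$ shares an edge with every vertex of $e'$. Hence $f(y)\notin f(e')$, and so $f(y)\notin Z$. Only $z-1$ positions of $e$ remain that could map to $Z$. This contradiction proves the claim.

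By Theorem \ref{gl:thm} there are $j$ and a bijection $\sigma:U_j\to[N]$ such that each $x\in\prod U_i$ has colour $\sigma(x_j)$. Now let $x\in\prod V_i$. For every $u\in U_j\setminus\{c_j(x_j)\}$ we can choose $x'\in\prod U_i$ with $x_j'=u$ and $x'_i\neq c_i(x_i)$ for all $i$. By the claim $x$ does not have colour $\sigma(u)$. So its colour is $\sigma(c_j(x_j))$.

Fix an ordered edge of $H_i[V_i]$ for each $i\neq j$. For $v\in V_j$ and $l\in[s]$ let $(v,l)$ denote the vertex of $F^*$ whose $j$th coordinate is $v$ and whose other coordinates are the $l$th vertices of these edges. Any numbering of an edge of $H_j[V_j]$ by $[s]$ lifts it to an edge of $F^*$, with the colours given by $\sigma\circ c_j$. Thus all these edges are ordinary or special, and the witness for $\sigma$ comes from some $T$ and $\phi$.

Let $l:V(T)\to[k+2]\subseteq[s]$ be a colouring showing that $T$ is thin. Consider a set in $T$ with label $a$. Its image under $\phi$ is the core of a special edge of $H_j[V_j]$ with label $a$, and the numbering of this core given by $l$ extends to the whole edge. The resulting lift is sent by $f$ to a special edge of $\widehat M$ with label $a$. Hence $v\mapsto f(\phi(v),l(v))$ is a homomorphism from $T$ to $M$, a contradiction.
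\end{proof}

\section{Questions}
The main problem left open is Question \ref{qu:1}. Our method uses many vertices of an edge to describe one $r$-tuple, so even the following weaker form would need a much more economical encoding.
\begin{question} Is $\Pi_\fin^{(r)}\subseteq\Pi_1^{(r+1)}$? \end{question}
It would also be interesting to find the exact range in Theorem \ref{alg:thm}.
\begin{question} For large $s$, does $\Pi_1^{(s)}$ contain every algebraic number in $[s!/s^s,1)$? \end{question}

\section{Computation in labelled structures}
We now prove Theorem \ref{struct:thm}. The pair labels of $M$ will spell out the digits of $\beta$, while the labels of $k$-sets will encode $\F$-hom-free $r$-graphs showing that these digits are not too large. A structure whose digits overshoot by $\Delta$ will have to lose more than $\Delta$ elsewhere.

The constants are $\beta_0=1/2+1/(100K)$ and $\beta_1=1/2+1/(25K)$, where $K$ is an absolute positive integer fixed in Section \ref{weights:sec}. Write $\beta=1/2+y/K$ and $q=201r$, so that $k=2q+2$. We may assume that $\epsilon\leq1/(4k^2)$. Implied constants may now depend on $\F,\psi,\eta,\epsilon$, but not on $t$.

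We identify a positive integer $i$ with the binary \emph{word} following the leading 1 of its binary expansion, and write $|i|$ for the length of this word. Thus 1 is the empty word, and the \emph{children} $2i$ and $2i+1$ of $i$ are obtained by appending a letter.

\subsection{Digits}
A \emph{digit} is a number $j/1000$, where $j$ is an integer with $90\leq j\leq200$. For digits $\theta_i$ define
\[
[\theta_1,\ldots,\theta_m]=\frac{\theta_1^2}{1-[\theta_2,\ldots,\theta_m]},
\]
the empty bracket being zero. Each map $u\mapsto\theta^2/(1-u)$ sends $[0,1/20]$ into itself, with derivative in $(0,1/16)$. So appending digits to a bracket of length $m$ increases it by at most $16^{-m}$. The images of $[1/100,1/25]$ under these maps cover that interval, since $(91/90)^2<99/96$. We may therefore fix digits $\theta_1,\theta_2,\ldots$ with $[\theta_1,\ldots,\theta_m]\to y$.

With $p_0=1$, maximising over $p_m,p_{m-1},\ldots,p_1$ in turn gives
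\begin{equation}\label{cf:eq}
\max_{p_1,\ldots,p_m}\sum_{i=1}^m\big(2\theta_ip_{i-1}p_i-p_i^2\big)=[\theta_1,\ldots,\theta_m].
\end{equation}
At the maximum we have $0<p_i\leq p_{i-1}/4$.

Let $\rho_i=1/8$ if $|i|+1$ is a power of two and $\rho_i=1/2$ otherwise. Define $m_1=1/8$ and $m_{2i}=m_{2i+1}=\rho_im_i$. Then
\begin{equation}\label{m:eq}
\sum_im_i=\frac3{16},\qquad m_i\geq\frac{2^{-|i|}}{32|i|^2}\quad(i>1).
\end{equation}

\subsection{Encoding an almost extremal $r$-graph}
For $n\geq1$ identify the words of length $n$ with the field $\mathbb F=\mathbb F_{2^n}$, with bitwise addition. Its arithmetic takes time polynomial in $n$, since an irreducible polynomial of degree $n$ over $\mathbb F_2$ can be found deterministically in such time \cite{Sh}. We view an element of $\mathbb F^q$ in three ways: as a string of $qn$ bits, as an integer in $[0,2^{qn})$, and as an $r$-tuple from $\mathbb F^{201}$.

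Fix a polynomial time algorithm which, given any digits $\theta_1,\ldots,\theta_{201n}$, finds an integer between $B-2$ and $B$, where
\[
B=\Big(\psi\Big(\frac12+\frac{[\theta_1,\ldots,\theta_{201n}]}K\Big)-r^22^{-201n}\Big)2^{qn}.
\]
Let $\Gamma_n(\theta)$ be the nearest integer to its output in $[0,2^{qn}-1]$.

For the digits of $y$ we have $B\leq(\pi(\F)-r^22^{-201n})2^{qn}$. So there is an $\F$-hom-free $r$-graph on $\mathbb F^{201}$ with at least $\Gamma_n(\theta)$ ordered edges. Let $b(0,\cdot):\mathbb F^q\to\{0,1\}$ be their indicator function.

Put $h=2qn-1$. By a theorem of Bene\v s \cite{Be}, every permutation of $\{0,1\}^{qn}$ is a composition of $h$ permutations, of which the $j$th alters only bit $\min\{j,2qn-j\}$. Apply this to a permutation moving the ordered edges to an initial segment. We obtain bits $b(j,x)$, for $0\leq j\leq h$ and $x\in\mathbb F^q$, that pass the following \emph{tests}.
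\begin{itemize}
\item[(T1)] There is no $F\in\F$ with a map $V(F)\to\mathbb F^{201}$ under which every edge, in some order, becomes a tuple $x$ with $b(0,x)=1$.
\item[(T2)] If $j\geq1$ and $x,x'$ differ exactly in bit $\min\{j,2qn-j\}$ then, as integers,
\[b(j,x)+b(j,x')=b(j-1,x)+b(j-1,x').\]
\item[(T3)] If $x<\Gamma_n(\theta)$ then $b(h,x)=1$.
\end{itemize}

Next we make each of these bits hard to erase. Let $d=2k+3$ and let $\Xi\subseteq\mathbb F$ consist of the words with exactly $d$ ones, which we also regard as subsets of $[n]$. For $u\in\mathbb F$ let $j(u)\in\{0,\ldots,h\}$ be the residue modulo $h+1$ of the integer identified with the word $u$. For $u,v\in\mathbb F$ and $x,x'\in\mathbb F^q$ define
\[
E(u,x,x',v)=\sum_{\xi\in\Xi}b(j(u),x+\xi x')\prod_{i\in\xi}v_i\pmod2,
\]
where $v_i$ is the $i$th bit of $v$. Thus $E$ is a function of $k$ words. For every $\xi\in\Xi$,
\begin{equation}\label{decode:eq}
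b(j(u),x+\xi x')=\sum_{\zeta\subseteq\xi}E(u,x,x',v+\zeta)\pmod2.
\end{equation}
Indeed the monomial indexed by $\xi$ sums to 1, while every other monomial omits a variable of $\xi$ and so sums to 0.

\subsection{A machine}
Suppose that we rewrite a failure of one of the tests by means of (\ref{decode:eq}). The result involves boundedly many values of $E$. The required relationships between their arguments are a conjunction of boundedly many of the following \emph{conditions}, each on at most four words of a common length $n$:
\begin{itemize}
\item two words have the same length;
\item $w''=w+\xi w'$ in $\mathbb F$;
\item $\xi\in\Xi$ and $v+v'$ is the $l$th subset of $\xi$ (one condition for each $l\leq2^d$);
\item $j(u)=0$; $\ j(u)=h$; $\ j(u)=j(u')$; $\ j(u)=j(u')+1$;
\item $w+w'$ is the $l$th block of the $qn$-bit unit vector with its 1 in position $\min\{j(u),2qn-j(u)\}$ (one condition for each $l\leq q$);
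\item $w$ is equal to, or is less than, the $l$th block of $\Gamma_n(\theta)$ (two conditions for each $l\leq q$).
\end{itemize}
We add the two conditions $\rho_w=1/2$ and $\rho_w=1/8$. Every condition can be decided in polynomial time from its arguments and $\theta_1,\ldots,\theta_{201n}$.

We check conditions with an alternating machine that has finitely many states and seven stacks, each holding a word. In one step the machine inspects its state, the last letter (if any) on each stack, and the digit $\theta_i$, where $i$ is the word on the fifth stack. It then accepts, rejects, or branches existentially or universally to configurations obtained by changing state and pushing or popping letters.

Chandra, Kozen and Stockmeyer \cite{CKS} showed that deterministic polynomial time can be simulated by alternating machines with logarithmic workspace and read-only access to the input. In our setting four stacks hold the arguments, the fifth is used to look inside these and to request digits, and the last two hold the work tape. So there is a single machine, with one initial state for each condition, that for any sequence of digits accepts exactly the true instances. On arguments of length at most $n$ its stacks have total length at most $4n+O(\log(n+2))$.

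Name the states by words, so that a configuration is an 8-tuple of words. Read any word $i$ of length divisible by four as a sequence of pairs from $[8]\times\{0,1\}$. Let $\pr_l(i)$ be the word formed by the second entries of those pairs whose first entry is $l$. We say that $i$ \emph{codes} $(\pr_1(i),\ldots,\pr_8(i))$. Every 8-tuple has a code of four times its total length. Let $\Acc$ be the set of codes of configurations from which the machine accepts, when it is given the digits of $y$.

\subsection{The structure and its weights}\label{weights:sec}
Each vertex of $M$ has a \emph{track} in $\{L,R,P,O\}$ and an \emph{index} $i\geq1$, and each combination occurs infinitely often. The \emph{type} of a vertex records its track, $i\bmod3$, $\theta_i$, $\rho_i$, whether $i\in\Acc$, and whether $i=1$. In the last case the vertex is a \emph{root}.

The label of a pair records the multiset of its two types and whether its two indices are equal. If the types differ then they distinguish the two ends, and the label also records, for each order $(i,j)$ of the indices, which of the relations
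\begin{equation}\label{rel:eq}
j=2i,\qquad j=2i+1,\qquad j=i+1,\qquad j=\pr_l(i)\quad(l\leq8)
\end{equation}
hold. Let $\A$ be the set of all conceivable records of this kind. It is finite and independent of all our data.

If the indices of a $k$-set are the words $w_10,w_200,\ldots,w_k0^k$, where $|w_1|=\cdots=|w_k|\geq1$, then we label it $E(w_1,\ldots,w_k)$. The lengths of the indices make this unambiguous. All other $k$-sets have label 0.

Now let $X$ be complete and $t$-close to $M$, with at least three vertices, where $t$ is large. Any $k+2$ or fewer vertices of $X$ span a thin structure and so embed in $M$. The labels on a triangle determine the types of its vertices, and embedding five vertices shows that different triangles agree. So vertices of $X$ have well-defined types. It follows that \emph{any universal statement about the types and pair labels of at most ten vertices that holds in $M$ also holds in $X$.}

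In particular $X$ is partitioned into \emph{cells} by the relation of having the same track and, according to the labels, equal indices. Types and pair labels depend only on cells. On each track there is at most one root cell, and a given cell has at most one successor, predecessor, parent and child of each kind. A root is neither a successor nor a child, and no cell is a child of both kinds.

For a weighting $\mu$ of $X$ define
\[
\Gain=2\theta_{P_1}\mu(P_1)+2\sum_{(J,J')}\theta_{J'}\mu(J)\mu(J')-\sum_J\mu(J)^2.
\]
Here $J,J'$ are cells on track $P$, with $J'$ the successor of $J$, and $P_1$ is the root cell. Cells that do not exist have weight zero. Similarly, with $J$ running over the cells on tracks $L$ and $R$, and $J'$ over the children of $J$ on the other of these two tracks, define
\begin{align*}
\Loss={}&(\mu(L_1)-\tfrac18)^2+(\mu(R_1)-\tfrac18)^2+\sum_{J\textrm{ not a root}}\mu(J)^2\\
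&+2\sum_J\rho_J^2\mu(J)^2-2\sum_{(J,J')}\rho_J\mu(J)\mu(J'),
\end{align*}
where $L_1,R_1$ are the root cells. If $J^0,J^1$ denote these two children of $J$ then
\begin{equation}\label{loss:eq}
\Loss\geq(\mu(L_1)-\tfrac18)^2+(\mu(R_1)-\tfrac18)^2+\sum_J\sum_{e=0,1}\big(\mu(J^e)-\rho_J\mu(J)\big)^2.
\end{equation}

By inspection, $\Gain-\Loss$ is the expectation of a fixed function $\vartheta:\A\to\mathbb Q$ of the label of two samples, where a repeated vertex is treated as two vertices of one cell. Fix a positive integer $K\geq4\max|\vartheta|$ and let $\omega=1/2+\vartheta/K$. Then
\begin{equation}\label{nu:eq}
\frac14\sum_v\mu(v)^2\leq\frac12+\frac{\Gain-\Loss}K-\nu_2\leq\frac34\sum_v\mu(v)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{struct:thm} (i)]
On tracks $L$ and $R$ of $M$ give index $i$ the weight $m_i$, for $|i|\leq\ell$. On track $P$ use the optimal weights $p_1,\ldots,p_\ell$ from (\ref{cf:eq}). The total so far is at most $3/8+1/3$, and we put the remainder on track $O$. Spread the weight of each cell over $\ell$ vertices. As $\ell\to\infty$ we have $\Gain\to y$, $\Loss\to0$ and $\sum\mu(v)^2\to0$. Hence $\nu_2\to\beta$ and $\nu_k\to1$.
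\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{struct:thm} (ii)]
We first reduce to complete structures by the usual symmetrisation argument for Lagrangians. Let $X$ be finite and $t$-close to $M$. Let $p$ be the probability that two samples form a labelled pair, and $\nu_k'$ the probability that $k$ samples form a labelled $k$-set with all pairs labelled. Since $\nu_k\leq\nu_k'+k^2(1-p)$ and $\epsilon\leq1/(4k^2)$, it suffices to prove
\begin{equation}\label{goal:eq}
\nu_2+\tfrac14(1-p)+\epsilon\nu'_k\leq\beta+\epsilon.
\end{equation}
The left side changes linearly when weight is moved between the ends of an unlabelled pair. Its maximum is therefore attained on a complete substructure, and we may assume that $X$ is complete. If $X$ has fewer than three vertices then it embeds in $M$, and we add vertices of $M$ with weight zero.

Suppose that (\ref{goal:eq}) fails and put $\Delta=\Gain-y$. By (\ref{nu:eq}),
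\begin{equation}\label{delta:eq}
\Delta>\Loss+K\epsilon(1-\nu_k)\geq0.
\end{equation}

\medskip\noindent\emph{Step 1: $\Delta$ is small.}
Under the successor relation the cells on track $P$ form paths and cycles. Let $P_1,\ldots,P_m$ be the path starting at the root, with digits $\theta_1',\ldots,\theta_m'$ (possibly $m=0$). As digits are at most $1/5$, the other components contribute at most zero to $\Gain$. By (\ref{cf:eq}),
\begin{equation}\label{gain:eq}
y+\Delta\leq[\theta_1',\ldots,\theta_m'].
\end{equation}
A path with a separate triangle attached at each vertex is thin. Mapping such a structure to $M$ shows that $\theta'_i=\theta_i$ for $i\leq\min\{m,t/3\}$. Hence $\Delta\leq16^{-\lfloor t/3\rfloor}$. Define $n$ by
\[
2^{-200(n+1)}<\Delta\leq2^{-200n}.
\]
By choosing $t$ large we can make $n$ as large as we wish.

\medskip\noindent\emph{Step 2: all short words are present.}
Call a word \emph{short} if its length is at most $30n$. Starting from $L_1$ and $R_1$, let $L_{2i},L_{2i+1}$ be the children of $R_i$ on track $L$, and $R_{2i},R_{2i+1}$ those of $L_i$ on track $R$. Every square in (\ref{loss:eq}) is less than $\Delta$, and $\rho_J\leq1/2$. By induction, the weight of each of these cells is within $2\sqrt\Delta$ of $\frac18\prod\rho_J$, where $J$ runs over its chain of ancestors. For a short word this quantity is at least $8^{-30n-1}>2\sqrt\Delta$. So $L_i$ and $R_i$ exist for all short $i$.

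Induction on $|i|$, using universal statements about at most four vertices, shows that these cells are distinct and that the label between $L_i$ and $R_i$ records equal indices.

\medskip\noindent\emph{Step 3: the machine runs correctly in $X$.}
By a \emph{fact} about short words we mean one of the following:
\begin{itemize}
\item a statement about $i$ recorded in the type of $L_i$;
\item one of the relations (\ref{rel:eq}) between $i$ and $j$, or its negation, as recorded between $L_i$ and $R_j$;
\item the statement that $(i_1,\ldots,i_k)$ has label $e$, if some $k$-set with a vertex in each of $L_{i_1},\ldots,L_{i_k}$ has this label.
\end{itemize}
We claim that \emph{in any collection of at most $t/(20k)$ facts, the words can be replaced by indices so that all the facts become true in $M$.}

To see this, form a structure with two vertices $i^L,i^R$ for each word $i$ involved. Include the pairs $i^Li^R$, and the pair $i^Lj^R$ for each fact of the second kind. For each fact of the third kind add a $k$-set of new vertices and join its $l$th vertex to $i_l^R$. Finally attach a separate triangle to each $i^L$ and $i^R$, to fix its type. Map these vertices to corresponding vertices of $X$ and copy the labels from there. The resulting structure has at most $t$ vertices. It is thin, since we can use two colours for the $i^L$ and $i^R$ and the other $k$ colours on each new $k$-set. Its homomorphism to $M$ gives all copies of a word the same index, proving the claim.

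Consequently any implication of bounded size that is valid in $M$, with a conclusion of the first or second kind, is valid for short words in $X$. (Otherwise apply the claim to the premises and the negated conclusion.) We use only finitely many implications, independent of $n$, so a single $t$ suffices.

The true child relations between short words are facts by construction. The true successor relations follow by induction from the rules that 2 succeeds 1, that $2i+1$ succeeds $2i$, and that $2j$ succeeds $2i+1$ whenever $j$ succeeds $i$. The true relations $j=\pr_l(i)$ follow in the same way, appending four letters to $i$ at a time. Induction along successors now shows that $P_i$ and $L_i$ have equal indices, and so equal digits, for short $i\leq m$. We may thus write $\theta_i'$ for the digit of $L_i$, for every short $i$. By (\ref{gain:eq}), whether or not $m\geq201n$,
\begin{equation}\label{over:eq}
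[\theta_1',\ldots,\theta_{201n}']\geq y+\Delta-16^{-201n}\geq y+\Delta/2.
\end{equation}

Each transition of the machine gives implications of the following form. If $i$ codes a configuration with a given state, last letters and requested digit, and one (or all) of its next configurations have codes in $\Acc$, then $i\in\Acc$. These can be written using boundedly many projections, child relations and statements about types. Now take an instance of a condition that is true for the digits $\theta'$, with arguments of length at most $n+k$. Its accepting computation involves only short codes. By induction up the computation tree, it is a fact that a code of the initial configuration lies in $\Acc$. So the instance is \emph{certified} by boundedly many facts, and in $M$ these facts imply the same condition for the digits $\theta$.

In particular the value of $\rho$ in the type of $L_i$, and so of $R_i$, is $\rho_i$ whenever $|i|\leq n+k$. Step 2 and (\ref{m:eq}) give
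\begin{equation}\label{heavy:eq}
\mu(L_i)\geq m_i-2\sqrt\Delta=\Omega(2^{-n}n^{-2})\qquad(n<|i|\leq n+k).
\end{equation}

\medskip\noindent\emph{Step 4: almost all bits can be read.}
Let $\mathbb F=\mathbb F_{2^n}$. Call $(w_1,\ldots,w_k)\in\mathbb F^k$ \emph{present} if some $k$-set with a vertex in each of $L_{w_10},\ldots,L_{w_k0^k}$ is labelled, and in this case let $E'(w_1,\ldots,w_k)$ be one such label. By (\ref{delta:eq}) we have $1-\nu_k=O(\Delta)$. So by (\ref{heavy:eq}) the proportion of absent tuples is $O(n^{2k}\Delta)$.

Call $(j,x'')$ \emph{readable} if there are $u,x,x',v$ and $\xi\in\Xi$, with $j(u)=j$ and $x+\xi x'=x''$, such that all $2^d$ tuples on the right of (\ref{decode:eq}) are present. Fix one such choice and define $b'(j,x'')$ by (\ref{decode:eq}), with $E'$ in place of $E$.

Let $\gamma_j$ be the proportion of $x''\in\mathbb F^q$ for which $(j,x'')$ is unreadable. For uniformly random $x,x'$ the points $x+\xi x'$, $\xi\in\Xi$, are uniform and pairwise independent. By the second moment method one of them is unreadable with probability at least $|\Xi|\gamma_j/(1+|\Xi|\gamma_j)$. When this happens, for each $u$ with $j(u)=j$, the tuple $(u,x,x',v)$ is absent for at least a $2^{-d}$ proportion of all $v$. A proportion $\Omega(1/n)$ of all $u$ have $j(u)=j$. Hence
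\[
\frac{|\Xi|\gamma_j}{1+|\Xi|\gamma_j}=O(n^{2k+1}\Delta)=o(1).
\]
Since $|\Xi|=\binom n{2k+3}$, we obtain $\gamma_j=O(\Delta/n^2)$ uniformly in $j$.

\medskip\noindent\emph{Step 5: counting the ones.}
The readable bits $b'$ do not violate any of the tests, where (T3) now refers to $\Gamma_n(\theta')$. Indeed a violation would be described by boundedly many facts: the labels used to read the bits, the child relations linking each $w_l0^l$ to $w_l$, and the facts certifying the relevant conditions. By Step 3 and (\ref{decode:eq}) this would give a violation by the bits $b$ encoded in $M$, for some word length, which is impossible.

Let $f_j$ be the proportion of $x\in\mathbb F^q$ with $(j,x)$ readable and $b'(j,x)=1$. By (T1), the $r$-sets with an ordering counted by $f_0$ form an $\F$-hom-free $r$-graph. Allowing for tuples with a repeated vertex, (\ref{hom:eq}) gives $f_0\leq\pi(\F)+r^22^{-201n}$. By (T2) we have $f_j\leq f_{j-1}+2(\gamma_{j-1}+\gamma_j)$, and by (T3) we have $2^{-qn}\Gamma_n(\theta')\leq f_h+\gamma_h$. As $h=O(n)$ and $2^{-201n}=o(\Delta)$, it follows that
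\[
2^{-qn}\Gamma_n(\theta')\leq\pi(\F)+o(\Delta).
\]
However (\ref{over:eq}), the hypothesis on $\psi$ and the definition of $\Gamma_n$ give
\[
2^{-qn}\Gamma_n(\theta')\geq\min\Big\{1-2^{-qn},\ \pi(\F)+\frac{\eta\Delta}{2K}-o(\Delta)\Big\}.
\]
Since $\pi(\F)<1$, these bounds are incompatible once $t$, and hence $n$, is sufficiently large.
\end{proof}

\end{document}
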